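\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{rulingsagain}{Proposition \ref{prop:rulings}}
\newtheorem*{formulaagain}{Theorem \ref{thm:formula}}
\newtheorem*{mainagain}{Theorem \ref{thm:main}}
\newtheorem*{onesidedagain}{Corollary \ref{cor:onesided}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Obstructing Lagrangian concordance for closures of 3-braids with a skein relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

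\begin{abstract}
We give a short proof of Wu's theorem that the standard Legendrian unknot $U$ is the only Legendrian 3-braid closure with Lagrangian concordances both from and to $U$. By work of Cornwell--Ng--Sivek and Rutherford, such concordances fix one coefficient of the HOMFLY-PT polynomial. We express this coefficient through the exponent sum of the braid and its trace in $SL_2(\ZZ)$, and find that only the unknot has the required value. The same computation shows that a concordance to $U$ is enough on its own.
\end{abstract}

\maketitle

\section{Introduction}

Smooth concordance of knots goes back to Fox and Milnor \cite{FM66}. Its symplectic counterpart, due to Chantraine \cite{Cha10}, concerns Legendrian knots in $(\RR^3,\ker\alpha)$, where $\alpha=dz-y\,dx$.

\begin{dfn}
For Legendrian knots $\Lambda_\pm$, we write $\Lambda_-\prec\Lambda_+$ if $(\RR_t\times\RR^3,d(e^t\alpha))$ contains a properly embedded Lagrangian cylinder which agrees with $\RR\times\Lambda_-$ for $t\ll0$ and with $\RR\times\Lambda_+$ for $t\gg0$. Such a cylinder is a \emph{Lagrangian concordance} from $\Lambda_-$ to $\Lambda_+$.
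\end{dfn}

This relation is neither symmetric \cite{Cha15} nor antisymmetric \cite{DG24}. Let $U$ be the Legendrian unknot with $tb=-1$. One would like to know whether any knot other than $U$ satisfies $U\prec\Lambda\prec U$. Cornwell, Ng, and Sivek \cite{CNS16} restricted such knots using normal rulings, and Chantraine and Legout \cite{CL23} did so using double sliceness. Wu settled the case of 3-braids.

\begin{thm}[\cite{Wu22}]\label{thm:main}
Suppose that $U\prec\Lambda\prec U$ and that the smooth knot type of $\Lambda$ is the closure of a 3-braid. Then $\Lambda$ is Legendrian isotopic to $U$.
\end{thm}

Wu's proof reduces to quasipositive braids of exponent sum 2, draws Weinstein diagrams for fillings of their branched double covers, and shows that these fillings have nonzero symplectic homology. More recently, Hughes and Ma \cite{HM25} determined which 3-braid closures have orientable exact Lagrangian fillings. Their theorem offers a second route, since it leaves only finitely many conjugacy classes of exponent sum 2 to examine. It rests on Orevkov's criterion for quasipositivity and on a construction of $tb$-maximizing fronts for all quasipositive 3-braids.

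We prove Theorem \ref{thm:main} by computing a single number, with no use of quasipositivity, branched covers, or a normal form for 3-braids. Let $P_L(a,z)$ be the HOMFLY-PT polynomial of an oriented link $L$, normalized by
\begin{equation}\label{eq:skein}
aP_{L_+}-a^{-1}P_{L_-}=zP_{L_0},\qquad P_{\mathrm{unknot}}=1.
\end{equation}
For a knot $K$, with $i=\sqrt{-1}$, put
\[
c(K)=\text{the coefficient of $a^0$ in }P_K(a,2i).
\]
What we need from symplectic topology is the following consequence of \cite{CNS16} and \cite{Rut06}. It holds for knots of any braid index.

\begin{prop}\label{prop:rulings}
If $\Lambda\prec U$, then $c(\Lambda)\in\{0,1\}$. If also $U\prec\Lambda$, then $c(\Lambda)=1$.
\end{prop}

To compute $c$ for a 3-braid, we use the representation $\rho\colon B_3\to SL_2(\ZZ)$ given by
\[
\rho(\sigma_1)=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\rho(\sigma_2)=\begin{pmatrix}1&0\\-1&1\end{pmatrix}.
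\]
For $\beta\in B_3$, let $\hat\beta$ be its closure, $e=e(\beta)$ its exponent sum, and $T=T(\beta)$ the trace of $\rho(\beta)$.

\begin{thm}\label{thm:formula}
For every $\beta\in B_3$,
\[
P_{\hat\beta}(a,2i)=\frac{i^e}{4}\Bigl((T-3-e)\,a^{2-e}+2(T-1)\,a^{-e}+(T-3+e)\,a^{-2-e}\Bigr).
\]
\end{thm}

Thus $c(\hat\beta)=1$ forces $|e|\le2$ and $T\in\{1,3\}$. A few lines of matrix arithmetic then show that $\hat\beta$ is the unknot.

It is known from the work of Birman \cite{Bir85} and Jones \cite{Jon87} that the exponent sum and the Burau trace determine the HOMFLY-PT polynomial of a closed 3-braid. Theorem \ref{thm:formula} is the explicit form of this fact at Burau parameter $-1$, and we prove it directly from \eqref{eq:skein}. Stoimenow \cite{Sto03} showed that the full polynomial detects the unknot among closed 3-braids. Our observation is that the one coefficient controlled by Lagrangian concordance already does so.

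With two standard facts about slice knots, the same computation removes one of the hypotheses.

\begin{cor}\label{cor:onesided}
The conclusion of Theorem \ref{thm:main} still holds if $U\prec\Lambda\prec U$ is weakened to $\Lambda\prec U$.
\end{cor}

Our method does not recover the other results of \cite{Wu22}, which concern contact type hypersurfaces in $\RR^4$ and the 4-braid closure $m(10_{140})$.

\subsection*{Structure of the paper}
Section \ref{sec:rulings} recalls the results on rulings and deduces Proposition \ref{prop:rulings}. Section \ref{sec:formula} proves Theorem \ref{thm:formula}, and Section \ref{sec:trace} identifies the braids of small exponent sum and trace. Section \ref{sec:main} proves Theorem \ref{thm:main} and Corollary \ref{cor:onesided}.

\section{An initial obstruction from rulings}\label{sec:rulings}

In this section, we state three published results and combine them. The first concerns the classical invariants.

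\begin{thm}[\cite{Cha10}]\label{thm:Cha}
If $\Lambda\prec U$, then $\Lambda$ has $tb(\Lambda)=-1$ and rotation number $0$.
\end{thm}

Consider a front for a Legendrian knot $\Lambda$ with $l$ right cusps, and give a normal ruling with $k$ switches the weight $z^{k-l+1}$. Let $R^1_\Lambda(z)$ be the sum of the weights of all normal rulings. Let $R^2_\Lambda(z)$ be the sum over the 2-graded rulings, which are those whose switches are all positive crossings. See \cite{Rut06} for the definition of a normal ruling, which we will not need.

\begin{thm}[{\cite[Theorem 4.1]{Rut06}}]\label{thm:Rut}
The coefficient of $a^{-tb(\Lambda)-1}$ in $P_\Lambda(a,z)$ is $R^2_\Lambda(z)$.
\end{thm}

\begin{thm}[{\cite[Corollary 2.9]{CNS16}}]\label{thm:CNS}
If $\Lambda\prec U$, then $R^1_\Lambda(z)$ is $0$ or $1$. If also $U\prec\Lambda$, then $R^2_\Lambda(z)=1$.
\end{thm}

\begin{remark}
Theorem \ref{thm:CNS} is our only use of holomorphic curves, so we recall how it is proved in \cite{CNS16}. Take Legendrian satellites with the positive half twist on two strands as pattern. The satellite of $U$ is stabilized and so has no augmentation. Satellites preserve $\prec$, and augmentations pass from the negative to the positive end of a concordance \cite{EHK16}. So the satellite of $\Lambda$ has no augmentation, and therefore no ruling. But two different rulings of $\Lambda$ would combine to give it one, and a ruling whose weight has positive degree would also give it one \cite{NR13}. Finally, a concordance from $U$ gives $\Lambda$ a graded augmentation, and hence a graded ruling.
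\end{remark}

\begin{rulingsagain}
If $\Lambda\prec U$, then $c(\Lambda)\in\{0,1\}$. If also $U\prec\Lambda$, then $c(\Lambda)=1$.
\end{rulingsagain}

\begin{proof}
Theorems \ref{thm:Cha} and \ref{thm:Rut} give $c(\Lambda)=R^2_\Lambda(2i)$. By Theorem \ref{thm:CNS}, $\Lambda$ has either no normal ruling or exactly one, of weight $1$. So $R^2_\Lambda$ is $0$ or $1$, and it is $1$ when $U\prec\Lambda$.
\end{proof}

The second assertion is also contained in the case $n=1$ of \cite[Theorem 2.15]{CNS16}.

\section{Computing the HOMFLY-PT polynomial}\label{sec:formula}

In this section, we evaluate the HOMFLY-PT polynomial of a closed 3-braid at $z=2i$. This value of $z$ is chosen because the rescaled skein relation is then also satisfied by the functions $1$, $e$, and $T$.

\begin{formulaagain}
For every $\beta\in B_3$,
\[
P_{\hat\beta}(a,2i)=\frac{i^e}{4}\Bigl((T-3-e)\,a^{2-e}+2(T-1)\,a^{-e}+(T-3+e)\,a^{-2-e}\Bigr).
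\]
\end{formulaagain}

\begin{proof}
We must show that the two functions
\[
F(\beta)=4(-ia)^{e}P_{\hat\beta}(a,2i),\qquad
G(\beta)=(T-3-e)\,a^{2}+2(T-1)+(T-3+e)\,a^{-2}
\]
are equal. Both are invariant under conjugation, and both satisfy the relation
\begin{equation}\label{eq:affine}
H(x\sigma_jy)+H(x\sigma_j^{-1}y)=2H(xy)\qquad(x,y\in B_3,\ j=1,2).
\end{equation}
For $F$, this is \eqref{eq:skein} at $z=2i$, multiplied by $-4i(-ia)^{e(xy)}$. For $G$, note that $1$ and $e$ satisfy \eqref{eq:affine}, and so does $T$ because $\rho(\sigma_j)+\rho(\sigma_j)^{-1}=2I$.

The braids $1$, $\sigma_1$, and $\sigma_1\sigma_2$ close up to unlinks with three, two, and one components. Writing $\delta=(a-a^{-1})/2i$, we find that $F$ and $G$ agree on them:
\[
\begin{array}{ccccc}
\toprule
\beta & e & T & P_{\hat\beta}(a,2i) & F(\beta)=G(\beta)\\
\midrule
1 & 0 & 2 & \delta^2 & -a^2+2-a^{-2}\\
\sigma_1 & 1 & 2 & \delta & -2a^2+2\\
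\sigma_1\sigma_2 & 2 & 1 & 1 & -4a^2\\
\bottomrule
\end{array}
\]

Now let $H=F-G$. Relation \eqref{eq:affine} removes negative letters from a word one at a time, so it suffices to show that $H$ vanishes on positive words $w$. We induct on the length of $w$. If $w=x\sigma_j^2y$, then
\[
H(w)=2H(x\sigma_jy)-H(xy)=0.
\]
Otherwise the letters of $w$ alternate. Write $\{j,k\}=\{1,2\}$.
\begin{itemize}
\item If $w$ has length at least 4, it begins with $\sigma_j\sigma_k\sigma_j\sigma_k=\sigma_j^2\sigma_k\sigma_j$, and the previous case applies.
\item If $w=\sigma_j\sigma_k\sigma_j$, it is conjugate to $\sigma_j^2\sigma_k$, and the previous case applies again.
\item If $w$ has length at most 2, it is conjugate to one of the three braids in the table.\qedhere
\end{itemize}
\end{proof}

When $\hat\beta$ is a knot, reading off the coefficient of $a^0$ gives
\begin{equation}\label{eq:c}
c(\hat\beta)=
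\begin{cases}
(5-T)/4 & \text{if } e=\pm2,\\
(T-1)/2 & \text{if } e=0,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}

\begin{eg}
The braids for which symplectic homology is used in \cite{Wu22} have the form $\sigma_1B\sigma_1B^{-1}$. If $v$ is the lower left entry of $\rho(B)$, then $e=2$ and $T=2-v^2$, so $c=(3+v^2)/4$. The knot $m(8_{20})$ arises from $B=\sigma_2^{-3}$ and has $v=3$ and $c=3$. The doubly slice knot $10_{155}$ arises from $B=\sigma_2^{-2}\sigma_1\sigma_2^{-1}$ and has $v=5$ and $c=7$. Proposition \ref{prop:rulings} excludes both.
\end{eg}

\section{Braids of small trace}\label{sec:trace}

In this section, we show that the values of $e$ and $T$ which give $c=1$ occur only for the unknot. We use the classical fact that the kernel of $\rho$ is the cyclic group generated by the central element $(\sigma_1\sigma_2)^6$; see \cite[Appendix A]{KT08}. The lemma below can also be read off from Murasugi's list of conjugacy classes \cite{Mur74}. We prove it instead by the usual reduction argument for binary quadratic forms.

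\begin{lemma}\label{lem:trace}
If $\beta\in B_3$ has $|e|\le2$ and $T\in\{1,3\}$, then $\hat\beta$ is the unknot.
\end{lemma}

\begin{proof}
Write $\rho(\beta)=\left(\begin{smallmatrix}p&q\\r&s\end{smallmatrix}\right)$, and replace $\beta$ by a conjugate for which $|r|$ is as small as possible. We have $r\ne0$, since otherwise $T=\pm2$.

Conjugation by $\sigma_1^k$ fixes $r$ and replaces $(p,s)$ by $(p+kr,s-kr)$, so we may assume $|p-s|\le|r|$. Conjugation by $\sigma_1\sigma_2\sigma_1$ puts $-q$ in the lower left corner, so $|q|\ge|r|$ by minimality. Hence
\[
5\ge|T^2-4|=|(p-s)^2+4qr|\ge 4r^2-r^2=3r^2,
\]
and $r=\pm1$. After a further conjugation by a power of $\sigma_1$, we may assume $s=1$. Then $p=1+qr$, so $qr=T-2=\pm1$ and
\[
\rho(\beta)=\begin{pmatrix}1+qr&q\\r&1\end{pmatrix}=\rho(\sigma_1^{q}\sigma_2^{-r}),\qquad q,r\in\{\pm1\}.
\]
Therefore $\beta=\sigma_1^{q}\sigma_2^{-r}(\sigma_1\sigma_2)^{6m}$ for some $m\in\ZZ$. Since $e=q-r+12m$ and $|e|\le2$, we get $m=0$. The closure of $\sigma_1^{\pm1}\sigma_2^{\pm1}$ is the unknot for every choice of signs.
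\end{proof}

\section{The Main Theorem}\label{sec:main}

To pass from the smooth unknot to $U$, we use the classification of Legendrian unknots.

\begin{thm}[\cite{EF09}]\label{thm:EF}
Two smoothly unknotted Legendrian knots in $(\RR^3,\ker\alpha)$ with the same Thurston--Bennequin and rotation numbers are Legendrian isotopic.
\end{thm}

\begin{mainagain}
Suppose that $U\prec\Lambda\prec U$ and that the smooth knot type of $\Lambda$ is the closure of a 3-braid. Then $\Lambda$ is Legendrian isotopic to $U$.
\end{mainagain}

\begin{proof}
Let $\beta$ be any 3-braid whose closure is smoothly isotopic to $\Lambda$. Proposition \ref{prop:rulings} gives $c(\hat\beta)=1$. By \eqref{eq:c}, either $e=\pm2$ and $T=1$, or $e=0$ and $T=3$. By Lemma \ref{lem:trace}, $\Lambda$ is smoothly unknotted. By Theorems \ref{thm:Cha} and \ref{thm:EF}, it is Legendrian isotopic to $U$.
\end{proof}

For the one-sided statement we need two more facts about a smoothly slice knot $K$. First, its determinant $|\Delta_K(-1)|=|P_K(1,2i)|$ is a perfect square \cite{FM66}. Second, if $K$ is the closure of an $n$-braid of exponent sum $e$, then $|e|\le n-1$. This is Rudolph's slice-Bennequin inequality \cite{Rud93}, applied to $K$ and to its mirror.

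\begin{onesidedagain}
The conclusion of Theorem \ref{thm:main} still holds if $U\prec\Lambda\prec U$ is weakened to $\Lambda\prec U$.
\end{onesidedagain}

\begin{proof}
Let $\beta$ be a 3-braid whose closure is smoothly isotopic to $\Lambda$. The concordance shows that $\hat\beta$ is slice, so $|e|\le2$. Moreover $e$ is even, because the permutation of $\beta$ is a 3-cycle. By Proposition \ref{prop:rulings} we have $c(\hat\beta)\in\{0,1\}$, so \eqref{eq:c} gives $T\in\{1,3,5\}$.

Setting $a=1$ in Theorem \ref{thm:formula} shows that the determinant of $\hat\beta$ is $|T-2|$. Since $3$ is not a square, $T\ne5$. Lemma \ref{lem:trace} now shows that $\Lambda$ is smoothly unknotted, and Theorems \ref{thm:Cha} and \ref{thm:EF} finish the proof.
\end{proof}

\end{document}
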